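# On the Complexity of Distance Coloring in Planar and Minor-Free Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For fixed $d\ge 2$, the Distance-$d$ Coloring problem asks whether a given $n$-vertex graph can be colored with a given number $q$ of colors so that vertices within distance $d$ receive different colors. Agrawal, Marx, Neuen, and Slusallek (SODA 2023) solved the case $d=2$ on planar graphs in $2^{O(n^{2/3}\log n)}$ time and gave a lower bound with $\sqrt n$ in the exponent. They asked for the true complexity, for an extension to graphs with an excluded minor, and for the complexity when $d\ge3$. We show that the answer is $2^{n^{2/3\pm o(1)}}$ in all three cases. First, for every $d\ge2$, we reduce 3-SAT with $m$ clauses to planar instances with $O((m\log m)^{3/2})$ vertices. Hence, the exponent $2/3$ cannot be lowered unless the Satisfiability Hypothesis fails. Then, for every fixed $d$ and $H$, we give a $2^{O(n^{2/3}\log n)}$-time algorithm for $H$-minor-free graphs.

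## 1 Introduction

In many assignment problems, a resource cannot be reused anywhere near the place where it is used. Two transmitters, for instance, may interfere without being adjacent in the network. Such constraints arise in frequency assignment, in distributed computing, and in the estimation of sparse Hessian matrices [2, 10]. For a constant $d\ge2$, they lead to the following problem.

> **Distance-$d$ Coloring**
> **Input:** An undirected graph $G=(V,E)$ and $q\in\mathbb N$.
> **Question:** Is there a map $V\to\{1,\dots,q\}$ that gives different colors to any two distinct vertices at distance at most $d$?

The case $d=2$ is called Square Coloring. We study the problem on planar graphs and, more generally, on graphs with an excluded minor.

On these classes, small separators give $2^{O(\sqrt n\log n)}$-time algorithms for many NP-hard problems, including ordinary coloring. This argument fails for distance coloring, because the number of colors is unbounded and a single separator vertex may see many of them. Our aim is to determine how much harder this makes the problem.

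### 1.1 Related Work

Colorings of powers of planar graphs have been studied extensively; see the survey of Cranston [5]. For maximum degree $\Delta$, they need $O(\Delta^{\lfloor d/2\rfloor})$ colors [1]. Zhou, Kanari, and Nishizeki [14] solved Distance-$d$ Coloring in polynomial time on graphs of bounded treewidth.

The closest work is that of Agrawal, Marx, Neuen, and Slusallek [2]. For Square Coloring on planar graphs they gave two algorithms, with running times $2^{O(\sqrt{qn}\log n)}$ and $2^{O((n/q)\log n)}$. The better of the two takes $2^{O(n^{2/3}\log n)}$ time. They also excluded $2^{o(\sqrt n)}$ time under the Exponential Time Hypothesis (ETH). Their conclusion poses three questions.

1. What is the exact complexity of Square Coloring on planar graphs?
2. Does the subexponential algorithm extend to $H$-minor-free graphs?
3. What is the complexity for fixed $d\ge3$ on planar and on $H$-minor-free graphs?

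For ordinary coloring of unit disk graphs, Biró et al. [4] showed that the right exponent is essentially $\sqrt{qn}$. Their reduction, like ours, uses a large palette to send many bits along each edge of a grid.

### 1.2 Complexity Assumption

Refutations of ETH were announced in October 2026 (see [11]). We therefore use the older and weaker *Satisfiability Hypothesis* (SH) of Stearns and Hunt [13], which is not affected by them [11]. We need only its consequence that 3-SAT with $m$ clauses cannot be solved in $2^{O(m^{1-\epsilon})}$ time for any $\epsilon>0$. Our two theorems are unconditional, and SH enters only in the corollaries.

### 1.3 Our Contribution

We answer the three questions up to a factor of $n^{o(1)}$ in the exponent. Table 1 summarizes the results.

| Graph class | Distance | Bounds in [2] | This work |
|---|---|---|---|
| planar | $d=2$ | $1/2\le\beta\le2/3$ | $\beta=2/3$ |
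| planar | $d\ge3$ | open | $\beta=2/3$ |
| $H$-minor-free | $d=2$ | $\beta\ge1/2$ | $\beta=2/3$ |
| $H$-minor-free | $d\ge3$ | open | $\beta=2/3$ |

*Table 1. The optimal $\beta$ in a running time $2^{n^{\beta+o(1)}}$. Here $H$ is any fixed nonplanar graph, and the lower bounds are conditional.*

In Section 2, we prove the lower bound. Its main ingredient is a planar gadget in which two large sets of colors cross each other. The gadget is correct only if the two sets are disjoint, and the reduction guarantees this at every crossing. The reduction also shows that the planar algorithms of [2] are essentially optimal for every $q=\Theta(n^\alpha)$ with $0<\alpha<1$.

In Section 3, we give the algorithm. Where [2] chooses between two methods according to $q$, we apply two methods to different colors of the same instance. We follow $O(n^{1/3})$ colors individually along separators and only count the others. Some conflicts among the counted colors are ignored at first and repaired afterwards.

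Several ingredients of the algorithm are known. Counting colors by type goes back to [14, 2]. Protrusion decompositions and dynamic programming over the colors are used in [2], and the layering is due to Baker [3]. Describing a partial solution by the twin classes it meets was used for distance-two constraints by Hartung et al. [8]. Our repair step is an exchange argument in the style of Sauer and Spencer [12].

### 1.4 Preliminaries

We write $[q]=\{1,\dots,q\}$ and use $\operatorname{dist}$ for distances in the input graph $G$. Two distinct vertices *conflict* if their distance is at most $d$. A *coloring* of $U\subseteq V$ is a map $U\to[q]$. It is *proper* if conflicting vertices receive different colors.

Let $B\subseteq V$. The *$B$-profile* of $v$ is the vector $(\min\{\operatorname{dist}(v,b),d+1\})_{b\in B}$. Distinct vertices $u,v$ *conflict through $B$* if $\operatorname{dist}(u,b)+\operatorname{dist}(b,v)\le d$ for some $b\in B$. This depends only on their $B$-profiles.

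The *$B$-type* of a color is the set of $B$-profiles of the vertices with this color. A coloring $\psi$ *improves* $\varphi$ with respect to $B$ if the type of each color under $\psi$ is a subset of its type under $\varphi$. A family of proper colorings of $U$ is *representative for $(U,B)$* if every proper coloring of $U$ is improved by some member after renaming colors. It suffices to keep one member for each vector that counts the colors of each type. For constant $|B|$, this leaves $(q+1)^{O(1)}$ members.

Let $\mathcal L(\lambda)$ be the class of graphs in all of whose minors every ball of radius $r$ induces treewidth at most $\lambda r$. In such a graph, any $r$ consecutive breadth-first layers induce treewidth at most $\lambda r$, as one sees by contracting the earlier layers. The *torso* of a bag of a tree decomposition is the subgraph induced by the bag, with its intersection with each neighboring bag made a clique. We use two structural results.

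**Proposition 1** (Grohe [7, Section 4]). *For every graph $H$ there are $\lambda,\mu$ and a polynomial-time algorithm that computes, for an $H$-minor-free graph, a tree decomposition in which each torso belongs to $\mathcal L(\lambda)$ after deleting at most $\mu$ vertices. Neighboring bags share at most $\lambda+\mu+1$ vertices.*

The deleted vertices can be found in polynomial time, since $\mathcal L(\lambda)$ is minor-closed.

**Proposition 2** ([6, 9]). *For all $\lambda,\rho$ there is a constant $c$ with the following property. Let $\Gamma\in\mathcal L(\lambda)$, and let every vertex of $\Gamma$ be within distance $\rho$ of a set $D$. Then there is a set $X\supseteq D$ of size at most $c|D|$ such that every component of $\Gamma-X$ has at most $c$ neighbors, and these components have at most $c|D|$ different neighborhoods.*

This combines two published statements. The class $\mathcal L(\lambda)$ excludes an apex graph, namely a large grid with a universal vertex. In such a class, a graph with a $\rho$-dominating set $D$ has constant treewidth after deleting $O(|D|)$ vertices [6, Section 3]. Add $D$ to the deleted set. By Kim et al. [9], this set extends to a set $X$ of size $O(|D|)$ such that the components of $\Gamma-X$ fall into $O(|D|)$ groups, each with $O(1)$ neighbors in total.

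## 2 Planar Graphs

In this section, we reduce 3-SAT to Distance-$d$ Coloring on planar graphs. We first show that colorings can simulate simple programs that operate on sets. Then we write a short program for 3-SAT.

### 2.1 Set Programs

A *set program* is a fixed sequence of steps that acts on a list of *registers*. Each register has a prescribed size, possibly zero, and holds a set of exactly this size. The list is empty at the beginning and at the end. A step replaces some consecutive registers, its inputs, by new registers, its outputs. There are four sorts of steps.

- A *guess* has no input and one output, whose content is arbitrary.
- A *drop* has one input and no output.
- A *copy* has one input of size one and two outputs with the same content.
- An *equation* has three inputs and outputs in total. They are labeled $X,Y,Z$ in any order, with $|Z|=|X|+|Y|$. The step requires $Z$ to be the disjoint union of $X$ and $Y$.

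A *run* assigns sets to all registers so that every requirement holds.

An equation can *join* $X$ and $Y$ into $Z$, *split* $Z$ into $X$ and $Y$, *remove* $X$ from $Z$ to obtain $Y$, or *extend* $X$ to obtain $Y$ and $Z$. Inputs are always consumed, and only singletons can be copied.

**Lemma 1.** *Let $d\ge2$ be fixed. Given a set program with $N$ steps and register sizes at most $u$, and $q=u+10d$, one can construct in time polynomial in $N$ and $q$ a planar graph $G$ with $O(Nq)$ vertices such that:*

1. *If the program has a run in which all sets are subsets of $[u]$, then $(G,q)$ is a yes-instance.*
2. *If $(G,q)$ is a yes-instance, then the program has a run.*

*Proof.* The *diagram* of the program has a vertex for each step. For each register, it has an edge from the step that creates it to the step that consumes it. Drawing the list horizontally and time vertically shows that the diagram is a planar multigraph of maximum degree at most three. We replace its edges and vertices by gadgets.

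**Register gadget.** For odd $d$, take three paths of length $(d-1)/2$ with one common end. For even $d$, take a triangle and attach a path of length $(d-2)/2$ to each corner. In both cases the graph has diameter $d-1$, and the three outer ends are pairwise at distance $d-1$.

Two of these ends are the *ports*, one for each step incident with the register. For a register of size $t$, replace the third end by enough non-adjacent copies with the same neighborhood that the gadget has exactly $q-t$ vertices. We call these copies *fillers*. The other vertices form the *core*, and there are fewer than $2d$ of them.

**Step gadget.** At each step, every incident register $R$ has a set of $|R|$ *terminals*, all adjacent to the port of $R$ at this step.

- At a guess or a drop, the terminals are new vertices.
- At a copy, one new vertex is the terminal of all three registers.
- At an equation, $X$ and $Y$ get disjoint sets of new terminals. Their union is the terminal set of $Z$.

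Each gadget has a plane drawing with its ports on the outer face. In particular, an equation gadget consists of $K_{2,|X|}$ and $K_{2,|Y|}$ glued at the port of $Z$. Three ports have only two cyclic orders, and a reflection exchanges them. Hence $G$ is planar. It has $O(Nq)$ vertices.

For the second statement, consider a proper coloring. A register gadget together with either of its two terminal sets consists of $q$ pairwise conflicting vertices. Thus each of the two terminal sets has distinct colors, and both use the same set of colors. Assign this set to the register. By the choice of the terminals, we obtain a run.

For the first statement, color the terminals according to the run. Divide $[q]\setminus[u]$ into five palettes of size $2d$. Each register shares a step with at most four others, so we can assign palettes greedily such that registers with a common step get different ones. Color each core injectively from its palette. Give the fillers of a register exactly the colors that occur neither in the register nor on its core.

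A path between terminals of different steps traverses a register gadget from port to port, so it has length at least $d+1$. Consequently, cores of registers without a common step do not conflict either. Terminals of one step have different colors, and terminals and cores use disjoint sets of colors. Finally, a filler conflicts only with its own gadget and the two terminal sets of that gadget. Hence the coloring is proper. ∎

We next obtain two operations that the definition does not provide directly.

**Lemma 2.** *A set program can do each of the following in $O(1)$ steps.*

1. *Swap two adjacent registers, provided that their contents are disjoint.*
2. *Move a singleton $z$ past an adjacent register $R$ while enforcing $z\notin R$, or, if $R$ is nonempty, while enforcing $z\in R$.*

*Proof.* To swap $(X,Y)$, extend $X$ to $(Y',Z)$ with $|Y'|=|Y|$, and then remove $Y$ from $Z$:
$$(X,Y)\to(Y',Z,Y)\to(Y',X').$$
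These steps require $Y\subseteq Z=X\cup Y'$. If $X\cap Y=\emptyset$, then $Y\subseteq Y'$. Thus $Y'=Y$ and $X'=X$ is the unique solution.

For the second statement, we use the following sequences or their mirror images:
$$(R,z)\to(R,z,z,z)\to(R\cup\{z\},z,z)\to(R,z)\to(z,R),$$
$$(R,z)\to(R,z,z)\to(R\setminus\{z\},z)\to(z,R\setminus\{z\})\to(z,z,R\setminus\{z\})\to(z,R).$$
The join in the first sequence enforces $z\notin R$, and the removal in the second enforces $z\in R$. In both, the swap is applied to disjoint sets. ∎

### 2.2 The Reduction

**Theorem 1.** *Let $d\ge2$ be fixed. Given a 3-CNF formula with $m\ge3$ clauses and an integer $q\ge10d+6$, one can construct in time polynomial in $m$ and $q$ an equivalent instance $(G,q)$ of Distance-$d$ Coloring such that $G$ is planar and has*
$$O\!\left(qM+M^2/q\right)$$
*vertices, where $M=m\log m$.*

*Proof.* We may assume that every clause has exactly three literals, possibly repeated, and that there are at most $3m$ variables.

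We start from the textbook reduction to Vertex Cover. Each variable is a *group* of two *items*, its literals. Each clause is a group of three items, its positions. A *selection* contains all but one item of every group. It is *valid* if, for every clause position, the position or the literal at that position is selected. The formula is satisfiable if and only if there is a valid selection: the selected literals form an assignment, and the unselected position of each clause holds a true literal.

Let $K=\min\{m,\lfloor(q-10d)/2\rfloor\}$ and $\ell=\lceil\log_2(K+1)\rceil$. Pack the variable groups into $O(m/K)$ nonempty *variable words* of at most $K$ items each. Pack the clause groups into *clause words* in the same way. Number the items of each word from $1$ on, keeping each group consecutive.

The program uses $2K$ distinct elements $a_1,\dots,a_K,b_1,\dots,b_K$. Item $j$ is represented by $a_j$ in a variable word and by $b_j$ in a clause word. A variable word is stored in registers
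$$(R_1,\dots,R_\ell,T),\qquad R_i=\{a_j : j\in[K],\text{ the $i$th bit of $j$ is }1\},$$
where $T$ represents the selected items of the word. A clause word is stored in mirrored order $(T',R'_\ell,\dots,R'_1)$, using the elements $b_j$.

The point of this encoding is that a register of a variable word and a register of a clause word are always disjoint. By Lemma 2, they can cross in $O(1)$ steps, regardless of how much information they carry.

**Creating the words.** Guess a set of size $2K$ and split it into singletons, which we name $a_1,\dots,a_K,b_1,\dots,b_K$ from left to right.

To create $R_i$, insert an empty register to the right of $a_K$ and swap it past $a_K,\dots,a_1$. Whenever it has passed an element that belongs to $R_i$, copy this element and join the copy to the moving register. The moving register contains only elements that it has already passed, so all swaps are valid.

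To create $T$, move an empty register in the same way. Whenever it has passed a group, send a second empty register past this group and let it collect all elements of the group. Split off one element, drop it, and join the rest to $T$.

Finished registers stay to the left of $a_1$. Create the clause words symmetrically to the right of $b_K$, and then drop the $2K$ singletons. This phase has $O((m/K)\cdot K\ell)=O(M)$ steps. Its possible outcomes are exactly the encodings of the selections.

**Crossing the words.** Move each variable word, starting with the rightmost, past all clause words. Exchanging two words takes $(\ell+1)^2$ swaps, so this phase has $O(M^2/K^2)$ steps. Just before two words are exchanged, we check every position in the clause word whose literal lies in the variable word.

**Checking a position.** Let the literal be item $j$ and the position be item $j'$.

First swap $T$ and $T'$. Guess a singleton to the right of $R_\ell$ and copy it. Move the left copy past $R_\ell,\dots,R_1$, enforcing membership or non-membership according to the bits of $j$, and drop it. Since $j\ne0$, the singleton lies in some $R_i$, and thus the tests force it to be $a_j$. Swap the remaining copy with $T'$. Obtain $b_{j'}$ symmetrically. Between $R_\ell$ and $R'_\ell$, the list now reads
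$$(T',a_j,b_{j'},T).$$

Join the two singletons, split the result, and drop one half. This leaves an arbitrary $y\in\{a_j,b_{j'}\}$. Split an element $w$ off $T'$, copy it, and join one copy back. Do the same with an element $v$ of $T$. We arrive at
$$(T',w,y,v,T).$$

Extend $y$ to a set of size two and drop the additional singleton output. Remove $w$ and $v$ from this set, and drop the empty remainder. As $w\neq v$, this is possible exactly if $y\in\{w,v\}$. Finally, swap $T'$ and $T$ back.

Hence, the check can be completed if and only if $a_j\in T$ or $b_{j'}\in T'$, and it leaves both words unchanged. The $3m$ checks take $O(M)$ steps in total. At the end, the program drops all registers.

Apply Lemma 1 with $u=q-10d\ge2K$. Since $K=m$ or $K=\Theta(q)$, the resulting graph has $O(q(M+M^2/K^2))=O(qM+M^2/q)$ vertices.

*Claim.* The formula is satisfiable $\Leftrightarrow$ $(G,q)$ is a yes-instance.

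"$\Rightarrow$": Guess the set $[2K]$ and create a valid selection. Every check can be completed, and all sets in this run are subsets of $[2K]$. Lemma 1 gives a proper coloring.

"$\Leftarrow$": By Lemma 1, the program has a run. By induction over the steps, every swap in this run receives disjoint sets, and the registers have the contents described above. So the run creates a selection and checks every position. This selection is valid. ∎

Choosing $q=\Theta(\sqrt M)$ gives $O(M^{3/2})$ vertices, which yields our lower bound.

**Corollary 1.** *Assuming SH, for no $d\ge2$ and $\epsilon>0$ can Distance-$d$ Coloring be solved in $2^{O(n^{2/3-\epsilon})}$ time on planar graphs.*

For $d=2$, the next statement matches the algorithms of [2] over the whole range of $\alpha$.

**Corollary 2.** *Let $d\ge2$, $0<\alpha<1$, and $\beta=\min\{(1+\alpha)/2,\,1-\alpha\}$. Assuming SH, planar instances with $q=\Theta(n^\alpha)$ cannot be solved in $2^{O(n^{\beta-\epsilon})}$ time for any $\epsilon>0$.*

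*Proof.* Let $\nu=M^{1/\beta}$ and $q=\lceil\nu^\alpha\rceil+10d+6$. Theorem 1 gives $O(\nu^{\alpha+\beta}+\nu^{2\beta-\alpha})=O(\nu)$ vertices. After adding $\lceil\nu\rceil$ isolated vertices, we have $q=\Theta(n^\alpha)$ and $n^{\beta-\epsilon}=O(M^{1-\epsilon/\beta})$. ∎

## 3 Minor-Free Graphs

We now match Corollary 1 on every graph class with an excluded minor.

**Theorem 2.** *For every fixed graph $H$ and every fixed $d\ge2$, Distance-$d$ Coloring on $H$-minor-free graphs can be solved in $2^{O(n^{2/3}\log n)}$ time.*

Throughout this section, constants may depend on $H$ and $d$. We assume $q\le n$ and set $s=\lceil n^{1/3}\rceil$. Thus we may spend $n^{O(s^2)}$ time.

Root the tree decomposition from Proposition 1. For a node $t$, let $B_t$ be the intersection of its bag with the bag of its parent, with $B_t=\emptyset$ at the root. Let $U_t$ consist of the vertices outside $B_t$ that occur in a bag at or below $t$. Every neighbor of $U_t$ outside $U_t$ lies in $B_t$.

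We compute, from the leaves upwards, a representative family of polynomial size for each pair $(U_t,B_t)$. The input is a yes-instance exactly if the family at the root is nonempty.

From now on, fix a node $t$ and assume that the families of its children are known. Let $U=U_t$. Let $A$ consist of $B_t$ and the at most $\mu$ vertices deleted from the torso in Proposition 1. Then $|A|=O(1)$, and it suffices to find a representative family for $(U,A)$.

### 3.1 Cells, Blocks, and Twin Classes

We divide $U$ into cells and group the cells in two ways. *Blocks* give the order of the dynamic program, and *parts* determine what it counts.

**Cells.** Each vertex $v\in U$ in the bag of $t$ forms a cell $x=\{v\}$ with *gate set* $g(x)=\{v\}$. Each nonempty set $U_{t'}$, for a child $t'$, forms a *child cell* $x$ with $g(x)=B_{t'}$. For a set $Q$ of cells, let $g(Q)$ be the union of their gate sets, and let the *weight* of $Q$ be the number of vertices in its cells. We identify $Q$ with this set of vertices when convenient.

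Define a graph $\Gamma$ on the cells. It has the edges of the torso of $t$ minus $A$, and each child cell is adjacent to its gates outside $A$. The vertices of $A\cap U$ are isolated cells.

The graph $\Gamma$ arises from a member of $\mathcal L(\lambda)$ by adding pairwise non-adjacent vertices whose neighborhoods are cliques. Every minor of $\Gamma$ is a subgraph of a graph of this form. The added vertices create no shortcuts and raise the treewidth of a ball by at most one. Hence $\Gamma\in\mathcal L(\lambda+1)$.

*Property 1. Let $u,v$ lie in different cells, and let $Q$ meet every path of length at most $d$ between these cells in $\Gamma$. If $u$ and $v$ conflict, then they conflict through $A\cup g(Q)$.*

Indeed, a $u$–$v$ path of length at most $d$ that avoids $A$ stays in $U$ and yields a walk of length at most $d$ in $\Gamma$. So it visits a cell of $Q$. As it is not contained in that cell, it contains one of its gates.

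**Blocks.** Compute breadth-first layers in each component of $\Gamma$. For a residue $i$ modulo $s$, let $Y_0$ consist of the layers congruent to $i$, and let $Y$ consist of the layers congruent to one of $i-d,\dots,i+d$. By averaging, we can choose $i$ so that $Y$ has weight at most $(2d+1)s^2$. The graph $\Gamma-Y_0$ has treewidth $O(s)$. A path of length at most $d$ that starts outside $Y$ avoids $Y_0$.

We list blocks by the following recursive procedure, first called with the set $C$ of all cells outside $Y_0$.

- If $C$ has weight at most $s^2$, list it as one block.
- Otherwise, find a set $S_C\subseteq C$ of $O(s)$ cells such that each component of $\Gamma[C\setminus S_C]$ has at most half the weight of $C$. List each cell of $S_C$ as its own block. Then call the procedure on the components, one after another.

The sets $S_C$ exist by the treewidth bound and can be found by exhaustive search. The recursion has depth $O(\log n)$. For each $h\ge0$, the calls with weight in $(2^hs^2,2^{h+1}s^2]$ have disjoint sets $C$, so there are at most $s/2^h$ of them. Hence the union $S$ of all sets $S_C$ has $O(s^2)$ cells.

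Finally, delete the cells of $Y$ from the listed blocks $W_1,W_2,\dots$, and put the block $W_0=Y$ in front. A block is *small* if its weight is at most $(2d+1)s^2$, and *large* otherwise.

*Property 2. Every large block is a single child cell in $S$. Every connected set of cells that avoids $Y\cup S$ lies within one block.*

*Property 3. For every $j$ there is a set $Q_j$ of $O(s\log n)$ cells such that every conflict between $W_1\cup\dots\cup W_j$ and a later block is through $A\cup g(Q_j)$.*

Property 2 is immediate. For Property 3, let $Q_0=\emptyset$, and otherwise let $Q_j$ be the union of the sets $S_C$ over the calls that are active when $W_j$ is listed. Consider a path of length at most $d$ in $\Gamma$ from $W_1\cup\dots\cup W_j$ to a later block. It avoids $Y_0$, so there is a deepest call $C$ that contains it, and the path meets $S_C$. This call lists the blocks of both ends of the path, and thus also $W_j$. So the path meets $Q_j$, and Property 1 applies.

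**Near and far cells.** A cell is *heavy* if its ball of radius $d$ in $\Gamma$ has weight more than $s$, and *light* otherwise. Choose a maximal set of heavy cells whose balls of radius $d$ are pairwise disjoint. It has at most $n/s\le s^2$ members, and every heavy cell is within distance $2d$ of one of them. Let $D$ be the union of this set with $Y\cup S$. Then $|D|=O(s^2)$.

A cell is *near* if it is within distance $3d$ of $D$ in $\Gamma$, and *far* otherwise. Vertices inherit these attributes from their cells. Two vertices are *close* if their cells have distance at most $d$ in $\Gamma$. In particular, each vertex is close to itself. The definitions and Property 1 with $Q=\emptyset$ give the following.

*Property 4. Conflicting vertices are close or conflict through $A$. A light vertex is close to at most $s$ vertices. Every vertex that is close to a far vertex is light.*

**Parts and twin classes.** Let $Z$ be the set of cells within distance $4d$ of $D$. Apply Proposition 2 to $\Gamma[Z]$ and $D$. We find the set $X\supseteq D$ by exhaustive search in $n^{O(s^2)}$ time. Partition $U$ into $O(s^2)$ *parts*, each with a *boundary* of constant size:

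- All far vertices form one part, with boundary $A$.
- Each near cell $x\in X$ forms a part, with boundary $A\cup g(x)$.
- For each neighborhood $Q$ of a component of $\Gamma[Z]-X$, the near vertices of all components with this neighborhood form a part, with boundary $A\cup g(Q)$.

Since $S\subseteq D\subseteq X$, every large block is a part.

A *twin class* is a maximal set of vertices of one part that have the same profile with respect to its boundary. Each part has $O(1)$ twin classes. The twin class of a vertex determines its $A$-profile and whether it is far.

Two vertices *clash* if they conflict through $A$, or if they are both near and conflict.

*Property 5. If $u$ and $v$ lie in different parts or in different blocks, then whether they clash depends only on $v$ and the twin class of $u$.*

If $u$ or $v$ is far, this holds because clashing means conflicting through $A$. So let both be near. We show that they conflict only if they conflict through the boundary of the part of $u$.

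If this part is a cell $x\in X$, then $v\notin x$, and we apply Property 1 with $Q=\{x\}$. Otherwise, $u$ lies in a component $C$ of $\Gamma[Z]-X$. The near vertices of $C$ lie in one part and, by Property 2, in one block. Thus $v$ lies outside $C$. A path of length at most $d$ from the cell of $u$ to the cell of $v$ stays in $Z$, so it meets the neighborhood of $C$ in $\Gamma[Z]$. Property 1 applies again.

### 3.2 Drafts and Their Repair

We next show that, for all but $O(s)$ colors, it is enough to avoid clashes.

The *shape* of a color is the set of pairs ($A$-profile of $v$, whether $v$ is far), taken over all vertices $v$ with this color. The number $\kappa$ of possible shapes is constant. Set $\theta=(|A|+1)s+1$.

A *draft* is a coloring of $U$ in which at most $\kappa\theta$ colors are declared *special* and the others *ordinary*, such that:

1. Conflicting vertices do not share a special color.
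2. Clashing vertices do not share any color.
3. The shape of every ordinary color is the shape of at least $\theta$ ordinary colors.

Every proper coloring is a draft: declare a color special if fewer than $\theta$ colors have its shape.

**Lemma 3.** *From a draft, one can compute in polynomial time a proper coloring of $U$ that improves it with respect to $A$.*

*Proof.* Throughout the proof, shapes refer to the given draft. Call a vertex *central* if it is within distance $d/2$ of some vertex of $A$. Two vertices within distance $d/2$ of the same vertex of $A$ conflict through $A$. So each color occurs on at most $|A|$ central vertices, and at most once for each central $A$-profile.

First, uncolor every light non-central vertex that has an ordinary color.

Next, we eliminate the *bad pairs*, that is, the conflicting pairs of vertices with the same color. A bad pair has an ordinary color $c$ and does not clash, so it contains a far vertex $v$. This vertex is light and still colored, and hence central.

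Let $F$ be the set of far vertices with the same $A$-profile as $v$ whose color is ordinary and has the same shape as $c$. Each ordinary color of this shape occurs exactly once on $F$. Thus $|F|\ge\theta$. We seek a vertex $w\in F$ such that

(a) no vertex close to $v$ has the color of $w$, and

(b) no vertex close to $w$ has color $c$.

By Property 4, condition (a) excludes at most $s$ vertices of $F$. A vertex of color $c$ that is close to a member of $F$ is light and therefore central. There are at most $|A|$ such vertices, so (b) excludes at most $|A|s$ vertices of $F$. Hence $w$ exists.

Exchange the colors of $v$ and $w$. They have the same $A$-profile, so no conflict through $A$ arises within a color. By (a), (b), and Property 4, neither vertex is now in a bad pair. Thus a bad pair disappears and none is created. The exchange only permutes colors within $F$, so we can repeat the argument until no bad pair is left.

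Finally, recolor the uncolored vertices one by one. Such a vertex $v$ is light. Among the at least $\theta>s$ ordinary colors with the same shape as its original color, choose a color $c$ that occurs on no vertex close to $v$.

It remains to see that $v$ does not conflict through $A$ with another vertex $w$ of color $c$. Both $A$-profiles occur in the shape of $c$. If they differ, they belong to two distinct vertices of color $c$ in the draft, and these do not conflict through $A$. If they are equal, there is no conflict through $A$ because $v$ is not central.

The final coloring is therefore proper, and no color has gained an $A$-profile. ∎

### 3.3 The Dynamic Program

*Proof of Theorem 2.* It remains to compute a representative family for $(U,A)$ in $n^{O(s^2)}$ time. We try every number $\sigma\le\min\{q,\kappa\theta\}$ of special colors and let these colors be $1,\dots,\sigma$. Note that $\sigma=O(s)$.

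A *sketch* of a vertex set gives special colors to some of its vertices, with no two conflicting vertices colored alike, and partitions the other vertices into *fragments*. A fragment is nonempty, lies within one part, and contains no clashing pair. Its *kind* is the set of twin classes that it meets. There are $O(s^2)$ kinds. Every draft induces a sketch of $U$, whose fragments are the nonempty intersections of the ordinary color classes with the parts.

Let $x$ be a large block. A sketch is *normal on $x$* if its restriction to $x$ arises from a member of the known representative family for $(x,g(x))$ as follows: rename the colors, keep the special ones, and turn the other nonempty color classes into fragments. There are $n^{O(1)}q^\sigma=n^{O(s)}$ such restrictions.

The algorithm first finds sketches block by block. It then combines their fragments color by color.

**Processing the blocks.** Let $W_{\le j}=W_0\cup\dots\cup W_j$. The *state* of a sketch of $W_{\le j}$ records:

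- the assignment of special colors on $W_0$;
- for each special color, its $A$-type and the distance from its color class to each vertex of $A\cup g(Q_j)$, truncated at $d+1$;
- the number of fragments of each kind.

These three entries have $n^{O(s^2)}$, $2^{O(\sigma s\log n)}$, and $n^{O(s^2)}$ possible values. So there are $n^{O(s^2)}$ states.

Starting from the empty sketch, we extend each stored sketch to the next block, and we store one extension for each state that is reached. For a small block we try all extensions. Each new vertex gets a special color or enters an old or a new fragment, which gives $n^{O(s^2)}$ possibilities. For a large block we try all normal extensions. Extensions that are not sketches are discarded.

The *outcome* of a sketch of $U$ consists of the $A$-types of its special colors and the numbers of its fragments of each kind.

*Claim.* If a sketch $\Sigma$ of $U$ is normal on all large blocks, then the algorithm stores a sketch of $U$ with the same outcome.

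To prove this, suppose that the algorithm generates the restriction of $\Sigma$ to $W_{\le j}$, as it does for $j=0$. Let $\Sigma'$ be the stored sketch with the same state. Match the fragments of the restriction bijectively to fragments of $\Sigma'$ of the same kind. Modify $\Sigma$ by using the special colors of $\Sigma'$ on $W_{\le j}$, and by replacing the portion of each fragment inside $W_{\le j}$ by its partner.

By Property 5, the modified fragments contain no clashing pair. By Property 3, a later vertex conflicts with a special color class in $W_{\le j}$ exactly if it conflicts with a member in $W_0$ or with some member through $A\cup g(Q_j)$. Both conditions depend only on the state.

Thus the modified $\Sigma$ is a sketch with the same outcome. It is unchanged on later large blocks, since these are entire parts. Its restriction to $W_{\le j+1}$ extends $\Sigma'$ and is therefore generated. The claim follows by induction.

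**Processing the colors.** For each stored sketch of $U$, we distribute its fragments among the $q-\sigma$ ordinary colors. Each color takes at most one fragment from each part and must contain no clashing pair. By Property 5, applied to both vertices, this condition depends only on the kinds of the chosen fragments. So does the shape of the color.

We fill the colors one at a time. We record only how many fragments of each kind have been used and how many colors of each shape have been formed, and we keep one witness for each record. There are $n^{O(s^2)}$ records and $2^{O(s^2)}$ choices of kinds for the next color.

Every final record that uses all fragments and satisfies the third condition on drafts yields a draft. We apply Lemma 3 to it and output the resulting proper coloring.

**Correctness.** Let $\varphi$ be a proper coloring of $U$. On each large block $x$ in turn, replace $\varphi$ by a renamed member of the family for $(x,g(x))$ that improves it there. The $g(x)$-profile of a vertex of $x$ determines its truncated distances to all vertices outside $x$, including those of $A$. Hence the new coloring $\varphi'$ is proper and improves $\varphi$ with respect to $A$.

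View $\varphi'$ as a draft, and rename its special colors to $1,\dots,\sigma$. Its sketch is normal on all large blocks. By the claim, a sketch with the same outcome is stored. The fragments of this sketch can be distributed according to the same pattern of kinds as in $\varphi'$.

So the algorithm finds a draft whose special colors have the same $A$-types as in $\varphi'$ and which has equally many ordinary colors of each shape. By Lemma 3, the coloring obtained from this draft improves $\varphi$ after renaming colors. The output is therefore representative for $(U,A)$, and we reduce it to polynomial size as in Section 1.4.

The tree decomposition has polynomially many nodes, and each takes $n^{O(s^2)}=2^{O(n^{2/3}\log n)}$ time. ∎

## 4 Conclusion

Assuming SH, the optimal running time for Distance-$d$ Coloring is $2^{n^{2/3\pm o(1)}}$ for every fixed $d\ge2$ on every proper minor-closed class that contains the planar graphs.

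Some questions remain. First, our reduction encodes $\Theta(n^{2/3}/\log n)$ clauses in $n$ vertices, whereas the exponent of our algorithm is $O(n^{2/3}\log n)$. Can the logarithmic factors be removed? Second, Corollary 2 and the algorithms of [2] determine the dependence on $q$ for planar Square Coloring. What is this dependence on $H$-minor-free graphs? Finally, our algorithm relies on the number of profiles being constant. Is there a subexponential algorithm for planar graphs when $d$ is part of the input?
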